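\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tL}{\tilde{\mathcal{L}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\PM}{\mathbf{P}\mathcal{M}}
\newcommand{\bI}{\bar{\mathcal{I}}}

\title{Enclosing Lyapunov exponents of stochastic flows\\ without hypoellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Breden, Chu, Lamb and Rasmussen showed that an approximate solution of a Poisson
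equation yields rigorous two-sided bounds on the Lyapunov exponent of a stochastic
flow. We give a short proof of their enclosure theorem, with the same error bound
and fewer hypotheses. It works at finite time and needs no H\"ormander condition,
no control theory and no stationary measure for the projective process. We then
remove the computer from the proof of chaos for their first example, the cellular
flow with sinks. A test function with four Fourier modes gives
$\lambda\geq 1/(32\sigma^2)$ for every noise strength $\sigma\geq\sqrt2$.
\end{abstract}

\begin{center}
{\bf\small Keywords}\\
{\small Lyapunov exponents $\cdot$ Adjoint method $\cdot$ Fisher information
$\cdot$ Noise-induced chaos}\\[2mm]
{\bf\small Mathematics Subject Classification (2020)}\\
{\small 37H15 $\cdot$ 37M25 $\cdot$ 60H10}
\end{center}

\section{Introduction}

Let $(\varphi_t)_{t\geq0}$ be the stochastic flow of a Stratonovich equation
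\[
 \d\varphi_t=X_0(\varphi_t)\,\d t+\sum_{i=1}^{\ell}X_i(\varphi_t)\circ\d B^i_t,
 \qquad \varphi_0=x,
\]
with smooth vector fields on a Riemannian manifold $\cM$, and let $\mu$ be an
ergodic stationary probability measure. As in~\cite{BCLR}, we work in the setting
of the multiplicative ergodic theorem~\cite{Arnold}. Precisely, we assume that
$\mu(\|DX_i\|^2)<\infty$ for $i\geq1$, and that there is a constant $\lambda$, the
(top) Lyapunov exponent, such that
\begin{equation}\label{eq:lambda}
 \lambda=\lim_{t\to\infty}\frac1t\log\varrho_t,
 \qquad \varrho_t:=\|D\varphi_t(\omega,x)v\|,
\end{equation}
for $(\Pb\times\mu)$-almost every $(\omega,x)$ and Lebesgue-almost every unit
vector $v$. The sign of $\lambda$ decides whether nearby trajectories converge or
separate, and it is usually hard to determine.

The point $\varphi_t$ and the direction $s_t=D\varphi_tv/\varrho_t$ form a
diffusion $\xi_t=(\varphi_t,s_t)$ on the projective bundle $\PM$. This is the
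\emph{projective process}, and we write $\tL$ for its generator. It\^o's formula
gives
\begin{equation}\label{eq:logrho}
 \log\varrho_t=\int_0^tQ(\xi_\tau)\,\d\tau+N_t,\qquad
 N_t=\sum_{i=1}^{\ell}\int_0^t\langle DX_i(\varphi_\tau)s_\tau,s_\tau\rangle\,\d B^i_\tau,
\end{equation}
for an explicit smooth function $Q$ on $\PM$; see~\cite{Carverhill}.

The main result of Breden, Chu, Lamb and
Rasmussen~\cite[Section~1.1, Proposition~11 and Section~3]{BCLR} is an enclosure
theorem: if $Q-\tL u$ is close to a constant for some function $u$, then $\lambda$
is close to that constant, with an explicit error. It builds on the adjoint method
of Arnold, Papanicolaou and Wihstutz~\cite{APW}. Their results on particular
systems come from applying it to numerically computed functions $u$.

Their proof passes through the stationary measure $\tilde\mu$ of the projective
process. A H\"ormander condition on $\PM$, the Stroock--Varadhan support theorem and
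the control theory of San Martin and Arnold~\cite{SMA} show that $\tilde\mu$ is
unique and smooth. Birkhoff's theorem then gives $\lambda=\tilde\mu(Q)$, and a
result of Baxendale~\cite[Proposition~B.1]{Baxendale} gives $\tilde\mu(\tL u)=0$.
The H\"ormander condition must be verified system by system, and for the first
example of~\cite{BCLR} this verification is itself computer-assisted.

\subsection{The enclosure theorem}

Our proof never constructs $\tilde\mu$. We start from a random direction and take
expectations in~\eqref{eq:logrho} at a finite time $t$. The term $\tL u$ then
contributes only a boundary term, which disappears after division by $t$. The same
argument handles stationary averages, so we state the two results together.

Let $(\xi_t)_{t\geq0}$ be a non-exploding diffusion on a $\sigma$-compact manifold
$\cX$, with generator $\cL=V_0+\frac12\sum_iV_i^2$ and initial law $\nu$. Let
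$q\in\mathcal C^0(\cX)$, $u\in\mathcal C^2(\cX)$, $\bI\in\R$ and $\delta\geq0$, and
let $W\geq0$ be a measurable weight. Our hypotheses are as follows.
\begin{itemize}
 \item[(H1)] The law of $W(\xi_t)$ does not depend on $t$, and $\nu(W)<\infty$.
 \item[(H2)] $|q-\cL u-\bI|\leq\delta W$, and $|u|+|q|\leq\kappa W$ for some
 constant $\kappa$.
 \item[(H3)] There are a positive $\tilde W\in\mathcal C^2(\cX)$ and $c\geq0$ with
 $\cL\tilde W\leq c\tilde W$, such that for every $\eta>0$ we have
 $|u|\leq\eta\tilde W+\kappa_\eta$ for some constant $\kappa_\eta$.
\end{itemize}

\begin{thm}\label{thm:main}
Assume (H1)--(H3).
\begin{itemize}
 \item[(i)] If $\nu$ is stationary, then $\nu(\cL u)=0$ and
 $|\nu(q)-\bI|\leq\delta\,\nu(W)$.
 \item[(ii)] Let $(\xi_t)_{t\geq0}$ be the projective process and $q=Q$. If $\nu$
 has marginal $\mu$ and absolutely continuous conditional laws on the fibres, then
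 $|\lambda-\bI|\leq\delta\,\nu(W)$.
\end{itemize}
\end{thm}

This contains the enclosure theorem of~\cite{BCLR} in full, as we check in
Section~\ref{sec:basis}. In part~(ii), however, $\nu$ need not be stationary. If
$W$ depends only on the base point, as it does in every example of~\cite{BCLR}, we
may take $x\sim\mu$ and a uniformly distributed direction. Then
$W(\xi_t)=W(\varphi_t)$ has the same law at all times, and we obtain the following.

\begin{cor}\label{cor:base}
Let $W$ be a function on $\cM$ with $\mu(W)<\infty$. If (H2) and (H3) hold on $\PM$
with $q=Q$ and $\bI=\bar\lambda$, then $|\lambda-\bar\lambda|\leq\delta\,\mu(W)$.
In particular, if $\cM$ is compact, the choice $W=\tilde W=1$ gives
\begin{equation}\label{eq:compact}
 |\lambda-\bar\lambda|\leq\|Q-\tL u-\bar\lambda\|_\infty
 \qquad\text{for all }u\in\mathcal C^2(\PM),\ \bar\lambda\in\R .
\end{equation}
\end{cor}

Several earlier works are close in spirit. Glynn and Zeevi~\cite{GZ} bound
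stationary averages by test functions, and Oeri and Goluskin~\cite{OG} bound
Lyapunov exponents of ordinary differential equations in this way. Kuntz, Ottobre,
Stan and Barahona~\cite{KOSB} bound stationary averages without assuming
uniqueness, with an application to exponents of linear stochastic equations. The
study of $\lambda$ without uniqueness of the projective stationary measure is
classical for random matrix products~\cite{FK}.

\subsection{An example treated by hand}

The cellular flow with sinks is the flow on $\T^2=(\R/2\pi\mathbb Z)^2$ given by
\begin{equation}\label{eq:cell}
 \begin{cases}
  \d x_t=(\tfrac12\cos x_t-\cos y_t)\sin x_t\,\d t+\sigma\,\d B^1_t,\\
  \d y_t=(\tfrac12\cos y_t+\cos x_t)\sin y_t\,\d t+\sigma\,\d B^2_t.
 \end{cases}
\end{equation}
For $\sigma=\sqrt2$, Theorem~1 of~\cite{BCLR} states that
$\lambda=0.0558453099857\pm10^{-13}>0$. The dynamical consequences drawn there, a
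random strange attractor and a random weak horseshoe, use only the sign of
$\lambda$. We prove this sign without a computer, and for all larger noise as well.

\begin{thm}\label{thm:cell}
For every $\sigma\geq\sqrt2$, the Lyapunov exponent of~\eqref{eq:cell} satisfies
\[
 \lambda\geq\frac1{32\sigma^2}>0 .
\]
\end{thm}

We stress that the decimal enclosures of~\cite{BCLR}, for this and the other
examples, are not recomputed here. They still require the interval arithmetic of
that paper. For the thirteen digits above, the gain is that a single computation
now suffices, namely the evaluation of the right-hand side of~\eqref{eq:compact}.
The computer-assisted H\"ormander check can be dropped. None of our proofs uses a
result or a computation from~\cite{BCLR}.

Section~\ref{sec:adjoint} proves Theorem~\ref{thm:main}. Section~\ref{sec:cell}
proves Theorem~\ref{thm:cell} and can be read independently.

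\section{The adjoint method at finite time}\label{sec:adjoint}

\subsection{General framework}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1} (Dynkin's formula).
We use the standard localisation argument, whose stationary version
is~\cite[Proposition~B.1]{Baxendale}. Fix $t>0$ and a starting point $\zeta$.
Exhaust $\cX$ by an increasing sequence of relatively compact open sets, and let
$\tau_n$ be the minimum of $t$ and the exit time from the $n$th set. Almost surely,
$\tau_n=t$ for large $n$. It\^o's formula, applied to $u$ and to
$e^{-ct}\tilde W$, gives
\begin{equation}\label{eq:stopped}
 \E_\zeta u(\xi_{\tau_n})-u(\zeta)=\E_\zeta\int_0^{\tau_n}\cL u(\xi_\tau)\,\d\tau,
 \qquad \E_\zeta\tilde W(\xi_{\tau_n})\leq e^{ct}\tilde W(\zeta).
\end{equation}
By (H3), for every $\eta>0$,
\[
 \E_\zeta\big[|u(\xi_{\tau_n})|;\,\tau_n<t\big]
 \leq\eta e^{ct}\tilde W(\zeta)+\kappa_\eta\Pb_\zeta(\tau_n<t),
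\]
so the left-hand side tends to $0$ as $n\to\infty$. By (H1) and (H2), the variables
$u(\xi_t)$ and $\int_0^t|\cL u(\xi_\tau)|\,\d\tau$ are integrable under $\Pb_\nu$,
hence under $\Pb_\zeta$ for $\nu$-almost every $\zeta$. We let $n\to\infty$
in~\eqref{eq:stopped} by dominated convergence and integrate over $\zeta$:
\begin{equation}\label{eq:dynkin}
 \E_\nu u(\xi_t)-\E_\nu u(\xi_0)=\E_\nu\int_0^t\cL u(\xi_\tau)\,\d\tau .
\end{equation}
If $\nu$ is stationary, this reads $\nu(\cL u)=0$, and integrating (H2) proves~(i).

\smallskip\noindent\textbf{Step 2} (The Lyapunov exponent).
In the setting of (ii), put $A_t=\frac1t\int_0^tQ(\xi_\tau)\,\d\tau$.
From~\eqref{eq:dynkin}, (H1) and (H2),
\begin{equation}\label{eq:finite}
 |\E_\nu A_t-\bI|\leq\Big(\delta+\frac{2\kappa}{t}\Big)\nu(W).
\end{equation}
The It\^o isometry gives $\E_\nu N_t^2\leq t\sum_{i\geq1}\mu(\|DX_i\|^2)$, so
$N_t/t\to0$ in probability. The assumption on $\nu$ ensures that~\eqref{eq:lambda}
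holds $\Pb_\nu$-almost surely. Hence $A_t\to\lambda$ in probability,
by~\eqref{eq:logrho}. The family $(A_t)_{t>0}$ is uniformly integrable, because
Jensen's inequality and (H1) give
\[
 \sup_{t>0}\E_\nu(|A_t|-L)^+\leq\nu\big((\kappa W-L)^+\big)\longrightarrow0
 \qquad\text{as }L\to\infty .
\]
Therefore $\E_\nu A_t\to\lambda$, and letting $t\to\infty$ in~\eqref{eq:finite}
proves~(ii).
\end{proof}

\begin{rmk}
The condition $\mu(\|DX_i\|^2)<\infty$ served only to show that $N_t/t\to0$ in
probability, which may be assumed instead. On a compact manifold, localisation and
uniform integrability are automatic, and the whole proof is~\eqref{eq:finite}
followed by bounded convergence.
\end{rmk}

\subsection{The estimate in a basis}\label{sec:basis}

We now recover the form of the estimate given in~\cite[Proposition~11]{BCLR}.
There, $\nu$ is the unique stationary measure and has a density, and one fixes a
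basis of $\mathcal C^2$ functions $f_0=1,f_1,f_2,\dots$. Assumptions (S1)--(S5) of
that paper provide the following.
\begin{itemize}
 \item The functions $q$, $u$ and $\cL u$ are finite linear combinations of the $f_m$.
 \item There is $W>0$ with $\nu(W)<\infty$ such that each $f_m/W$ is bounded.
 \item There is a positive $\mathcal C^2$ function $\tilde W$ with
 $\cL\tilde W\leq c\tilde W$ such that, for each $m$, $|f_m|/\tilde W\to0$ as
 $|f_m|\to\infty$.
\end{itemize}
Stationarity gives (H1). The last item gives the bound in (H3) for each $f_m$, and
hence for $u$. If we write $q-\cL u=\bI+\sum_{m=1}^M\epsilon_mf_m$, then (H2) holds
with $\delta=\sum_m|\epsilon_m|\,\|f_m/W\|_\infty$. Theorem~\ref{thm:main}(i) yields
\[
 \nu(q)-\bI=\int_{\cX}\sum_{m=1}^M\epsilon_mf_m\,\d\nu,\qquad
 |\nu(q)-\bI|\leq\nu(W)\sum_{m=1}^M|\epsilon_m|\Big\|\frac{f_m}{W}\Big\|_\infty ,
\]
which are the two conclusions of that proposition. For the projective process and
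$q=Q$, Theorem~\ref{thm:main}(ii) with the same $\nu$ gives the same bound on
$|\lambda-\bI|$.

\section{The cellular flow with sinks}\label{sec:cell}

Estimate~\eqref{eq:compact} is linear in the residual, so it needs an accurate $u$.
To manage with a crude one, we combine the adjoint method with the Fisher
information identity of Bedrossian, Blumenthal and Punshon-Smith~\cite{BBPS}. The
Fisher information absorbs the oscillating part of the residual at a cost that is
only quadratic. We derive the case of the identity that we need, using an elliptic
regularisation in place of hypoellipticity.

\subsection{Derivation of the projective process}

Set $x_1=x+y$ and $x_2=x-y$ modulo $2\pi$. Throughout, $\{i,j\}=\{1,2\}$,
$c_i=\cos x_i$ and $s_i=\sin x_i$. By~\eqref{eq:cell}, the pair $(x_1,x_2)$ is a
diffusion on $\T^2$ with generator $\sigma^2\Delta+b\cdot\nabla$, where
\[
 b_i=\tfrac12s_ic_j-s_j,\qquad
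 Db=\begin{pmatrix}\frac12c_1c_2&-c_2-\frac12s_1s_2\\[2pt]
 -c_1-\frac12s_1s_2&\frac12c_1c_2\end{pmatrix}.
\]
This change of variables multiplies all lengths by $\sqrt2$, so it preserves the
growth of tangent vectors. Write a tangent direction as
$(\cos\frac\theta2,\sin\frac\theta2)$, and put $C=\cos\theta$, $S=\sin\theta$. The
equation $\dot v=Db\,v$ gives $\dot\theta=h$ and $\frac{\d}{\d t}\log\|v\|=Q$, with
\[
 h=(1-C)c_2-(1+C)c_1-Cs_1s_2,\qquad 2Q=c_1c_2-S(c_1+c_2+s_1s_2).
\]
Thus $\tL=\sigma^2(\partial_1^2+\partial_2^2)+Y$ on $\T^3$, where
$Y=b_1\partial_1+b_2\partial_2+h\partial_\theta$, and
\begin{equation}\label{eq:div}
 \operatorname{div}Y=c_1c_2+S(c_1+c_2+s_1s_2)=2c_1c_2-2Q .
\end{equation}

\subsection{An adaptation of the adjoint method}

We write $\langle\cdot\rangle$ for the mean over $\T$, and $\langle\cdot\rangle_i$
for the mean in the variable $x_i$. We need an elementary inequality of
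Gagliardo--Nirenberg type, for which we claim no novelty.

\begin{lem}\label{lem:circle}
Let $g>0$ and $U$ be smooth functions on $\T$ with $\langle U\rangle=0$. Then
\[
 \sigma^2\langle g'^2/g\rangle+\langle Ug\rangle
 \geq-\frac{\langle U^2\rangle\langle g\rangle}{4\sigma^2}.
\]
\end{lem}

\begin{proof}
By homogeneity, assume $\langle g\rangle=1$. Let $F'=g-1$ with $\langle F\rangle=0$,
and set $n=\langle F'^2\rangle^{1/2}$. Since $\langle F^2F'\rangle=0$, Wirtinger's
inequality gives $\langle F^2g\rangle=\langle F^2\rangle\leq n^2$. By
Cauchy--Schwarz,
\[
 n^2=\langle F'g\rangle=-\langle Fg'\rangle\leq n\,\langle g'^2/g\rangle^{1/2},
\]
so $\langle g'^2/g\rangle\geq n^2$. Also
$\langle Ug\rangle=\langle UF'\rangle\geq-n\langle U^2\rangle^{1/2}$. It remains to
minimise $\sigma^2n^2-n\langle U^2\rangle^{1/2}$ over $n$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $u,U_1,U_2$ be smooth functions on $\T^3$ with $\langle U_i\rangle_i=0$. Then
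$2\lambda\geq\min_{\T^3}\Psi$, where
\[
 \Psi:=2c_1c_2+\tL u-\sum_{i=1}^2\Big(U_i+\frac{\langle U_i^2\rangle_i}{4\sigma^2}\Big).
\]
\end{prop}

\begin{proof}
Recall that an elliptic diffusion with smooth coefficients on a torus has a unique
stationary probability measure, and that its density is smooth and positive. For
$\eta>0$, let $f=f_\eta$ be this density for the generator
$\tL+\eta\partial_\theta^2$. Integrating by parts in
$\int f\,(\tL+\eta\partial_\theta^2)\log f=0$ gives the Fisher information identity
\[
 -\int f\operatorname{div}Y
 =\sigma^2\sum_{i=1}^2\int\frac{(\partial_if)^2}{f}+\eta\int\frac{(\partial_\theta f)^2}{f}.
\]
We drop the last term and use~\eqref{eq:div}. Since
$\int f\,\tL u=-\eta\int f\,\partial_\theta^2u$, we get
\[
 2\int Qf\geq\sigma^2\sum_{i=1}^2\int\frac{(\partial_if)^2}{f}
 +\int(2c_1c_2+\tL u)f-\eta\|\partial_\theta^2u\|_\infty .
\]
Apply Lemma~\ref{lem:circle} to $f$ and $U_i$ on each circle in the $x_i$
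direction, and integrate over the other two variables. As
$\langle U_i^2\rangle_i$ does not depend on $x_i$, this gives
\[
 2\int Qf\geq\int\Psi f-\eta\|\partial_\theta^2u\|_\infty
 \geq\min\Psi-\eta\|\partial_\theta^2u\|_\infty .
\]

Let $\nu$ be a weak limit point of the measures with densities $f_\eta$ as
$\eta\to0$. Then $2\nu(Q)\geq\min\Psi$, and $\nu(\tL g)=0$ for all smooth $g$. The
semigroup of $\tL$ preserves smooth functions, so $\nu$ is stationary. By
uniqueness, its marginal in $(x_1,x_2)$ is the image of $\mu$. Hence, for all $t>0$,
\[
 \nu(Q)=\frac1t\E_\nu\log\varrho_t\leq\frac1t\E_\mu\log\|D\varphi_t\| .
\]
The variables $\frac1t\log\|D\varphi_t\|$ are bounded in absolute value by
$\sup\|Db\|$. They converge almost surely to $\lambda$, by~\eqref{eq:lambda}
applied to two linearly independent vectors. Thus $\nu(Q)\leq\lambda$.
\end{proof}

\subsection{An explicit test function}

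\begin{proof}[Proof of Theorem~\ref{thm:cell}]
We use the notation
\[
 \varepsilon=\frac2{\sigma^2}\in(0,1],\qquad z=C^2,\qquad
 w=1+\varepsilon\big(z-\tfrac14\big)\in\big[\tfrac34,\tfrac74\big],\qquad
 C_1=C,\quad C_2=-C .
\]

\noindent\textbf{Step 1} (Choice of $u$).
Let $p_i=\frac14S(2-C_i)$ and $r_i=\frac14(1+2C_i-2z)$, so that
$\partial_\theta p_1=r_1$ and $\partial_\theta p_2=-r_2$. We take
\[
 u=-\varepsilon(p_1c_1+p_2c_2).
\]
This choice makes the mean of $\tL u$ over $(x_1,x_2)$ positive and independent of
$\theta$. Indeed,
\begin{align*}
 (\sigma^2\Delta+b\cdot\nabla)u
 &=\sum_i\Big[2p_ic_i+\varepsilon p_i\big(\tfrac12s_i^2c_j-s_1s_2\big)\Big],\\
 h\,\partial_\theta u
 &=\varepsilon\sum_ir_i\Big[(1+C_i)c_i^2-(1-C_i)c_1c_2+C_ic_is_1s_2\Big].
\end{align*}
We have $p_1+p_2=S$, $\sum_i(1+C_i)r_i=\frac12$ and $\sum_i(1-C_i)r_i=\frac12-2z$.
Expanding in the harmonics of $x_i$, we therefore find
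\begin{equation}\label{eq:V}
\begin{split}
 2c_1c_2+\tL u=\frac\varepsilon4+\sum_i\Big[
 &\Big(2p_i+\frac\varepsilon4p_j+wc_j\Big)\cos x_i-\frac\varepsilon2Ss_j\sin x_i\\
 &+\varepsilon\Big(\frac{(1+C_i)r_i}2-\frac{p_ic_j}4\Big)\cos2x_i
 +\frac\varepsilon2C_ir_is_j\sin2x_i\Big].
\end{split}
\end{equation}

\noindent\textbf{Step 2} (Choice of $U_i$).
We let $U_i$ be the $i$th bracket of~\eqref{eq:V} with two coefficients adjusted:
\[
 U_i=(a_i+wc_j)\cos x_i-\frac\varepsilon2Ss_j\sin x_i
 +\varepsilon\Big(e_i-\frac{p_ic_j}4\Big)\cos2x_i+\frac\varepsilon2C_ir_is_j\sin2x_i .
\]
Here $a_i$ and $e_i$ are the functions of $\theta$ determined by
\begin{equation}\label{eq:ae}
 a_i+\frac{\varepsilon w}8a_j=2p_i+\frac\varepsilon4p_j,\qquad
 e_i=\frac{(1+C_i)r_i}2-\frac{w^2}{32}=\frac{4-w^2}{32}+\frac{C_i(3-2z)}8 .
\end{equation}
Clearly $\langle U_i\rangle_i=0$. Put
$G=\sum_i\big(2wa_j\cos x_i+\frac12w^2\cos2x_i\big)$. Then~\eqref{eq:V},
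\eqref{eq:ae} and Parseval's identity give
\[
 2c_1c_2+\tL u-U_1-U_2=\frac\varepsilon{16}(4+G),\qquad
 \sum_i\frac{\langle U_i^2\rangle_i}{4\sigma^2}
 =\frac\varepsilon{16}\big(G+a_1^2+a_2^2+w^2+\varepsilon^2R\big),
\]
where
\[
 R=\sum_i\Big[\frac{s_j^2}4\big(1-z+zr_i^2\big)+\Big(e_i-\frac{p_ic_j}4\Big)^2\Big].
\]
The term $G$ cancels in the difference, which is the purpose of~\eqref{eq:ae}, and
\begin{equation}\label{eq:Psi}
 \Psi=\frac\varepsilon{16}\big(4-a_1^2-a_2^2-w^2-\varepsilon^2R\big).
\end{equation}

\noindent\textbf{Step 3} (Estimates).
Adding and subtracting the two equations for $a_1,a_2$ gives
\[
 a_1+a_2=2S\,\frac{8+\varepsilon}{8+\varepsilon w},\qquad
 a_2-a_1=SC\,\frac{8-\varepsilon}{8-\varepsilon w}.
\]
Since $\varepsilon\leq1$ and $\frac34\leq w\leq\frac74$, the two fractions are
positive and at most $\frac{36}{35}$ and $\frac{28}{25}$ respectively. Hence
\[
 a_1^2+a_2^2\leq(1-z)\Big(2\big(\tfrac{36}{35}\big)^2+\tfrac12\big(\tfrac{28}{25}\big)^2z\Big)
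 \leq(1-z)\big(\tfrac{17}8+z\big).
\]
Next, using $0\leq4-w^2\leq4$ and $z(3-2z)^2\leq2$ for $z\in[0,1]$, we have
\[
 r_1^2+r_2^2=\frac{1+4z^2}8\leq\frac58,\qquad
 e_1^2+e_2^2\leq2\Big(\frac1{64}+\frac2{64}\Big)=\frac3{32},\qquad
 p_1^2+p_2^2=\frac{(1-z)(4+z)}8\leq\frac12 .
\]
As $(e_i-p_ic_j/4)^2\leq2e_i^2+p_i^2/8$, it follows that
\[
 R\leq\frac{1-z}2+\frac{5z}{32}+\frac3{16}+\frac1{16}=\frac34-\frac{11z}{32}.
\]
Altogether,
\[
 a_1^2+a_2^2+w^2+\varepsilon^2R\leq
 (1-z)\Big(\frac{17}8+z\Big)+\Big(1+\varepsilon\Big(z-\frac14\Big)\Big)^2
 +\varepsilon^2\Big(\frac34-\frac{11z}{32}\Big).
\]
The right-hand side is convex in $\varepsilon$. It is at most $\frac{25}8$ at
$\varepsilon=0$ and equals $\frac{55}{16}+\frac z{32}$ at $\varepsilon=1$, so it
never exceeds $\frac72$. By~\eqref{eq:Psi}, $\Psi\geq\varepsilon/32$.
Proposition~\ref{prop:lower} now gives
$\lambda\geq\varepsilon/64=1/(32\sigma^2)$.
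\end{proof}

\begin{rmk}
The order $\sigma^{-2}$ is sharp. For each $\theta$, the function $Q$ has mean zero
in $(x_1,x_2)$, so $Q=\Delta g$ for a trigonometric polynomial $g$ that does not
depend on $\sigma$. Taking $u=g/\sigma^2$ and $\bar\lambda=0$ in~\eqref{eq:compact}
gives $\lambda\leq\|Yg\|_\infty/\sigma^2$.
\end{rmk}

\section{Outlook}

The proof of Proposition~\ref{prop:lower} applies to any smooth drift $b$ on $\T^2$
with isotropic additive noise, with $2c_1c_2$ replaced by $2\operatorname{div}b$.
It may therefore also reduce the number of basis functions needed in
computer-assisted proofs of positivity. It does require noise in both base
directions, and we do not know how to treat the randomly forced pendulum
of~\cite{BCLR} by hand.

\end{document}
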